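\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Rationality of Fano threefolds of large genus]{A short proof of the rationality of Fano threefolds of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto proved that a Gorenstein Fano threefold with canonical singularities and base point free anticanonical system is rational if its genus $p$ is at least $17$. We give a shorter proof, based on one blow--up and on the Hodge index theorem for a K3 section. It works for $p\geq 15$. A supplementary argument settles $p=14$, and this bound is optimal.
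\end{abstract}

\maketitle

\section{Introduction}

The expectation that threefolds with canonical curve sections of large genus are rational goes back to Fano \cite{Fa}. For smooth threefolds it is confirmed by the classification (see \cite{IP}). In the singular case, Prokhorov has treated Gorenstein Fano threefolds with a canonical point that is not compound Du Val \cite{P0}, and those with terminal singularities and Picard number one \cite{P1,P2}.

Ciliberto \cite{Ci} allows arbitrary Gorenstein canonical singularities and any Picard number, and proves rationality in genus $p\geq 17$. Following Fano, he projects from a general tangent space, then from a conic, then from a plane. To control these maps he uses the classification of defective threefolds, that of hyperelliptic Fano threefolds \cite{PCS}, and that of threefolds with rational hyperplane sections \cite{CiF}. He also needs the theory of degenerations of K3 surfaces and a case analysis of the second fundamental form.

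Here we dispense with all of these tools and prove that \emph{every Fano threefold of genus $p\geq 14$ is rational}, the term Fano threefold having the same meaning as in \cite{Ci}. We keep the first step of Fano and Ciliberto, the blow--up of a general point, and then project directly from the span of the exceptional divisor. This is the triple projection from the point, which was used for smooth threefolds in \cite{Ta}. The simplification is that we never prove that this map is birational, or even generically finite. If it is generically finite, a known criterion gives rationality. If it is not, the Hodge index theorem on a K3 section produces a quartic surface, and the same inequality shows that the projection from this quartic is generically finite.

In \S\ref{sec:prel} we state the standard results we use and prove the criterion just mentioned. It is due to Campana and Flenner \cite{CaF}, whose work also underlies \cite{CiF}. In \S\ref{sec:trig} we deal with hyperelliptic and trigonal threefolds by looking at their equations. The main step is Theorem \ref{thm:span} in \S\ref{sec:span}. In \S\ref{sec:appl} we deduce rationality for $p\geq 15$ (Theorem \ref{thm:main}), which contains Ciliberto's theorem, and we then add the case $p=14$ (Theorem \ref{thm:14}). To our knowledge the cases $14\leq p\leq 16$ had not been proved in this generality. The other three results of \cite{Ci} are recovered along the way (Theorem \ref{thm:trig}, Remark \ref{rem:plane} and Theorem \ref{thm:line}). No result of \cite{Ci} is used.

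\section{Preliminaries}\label{sec:prel}

\subsection{Fano threefolds}\label{ssec:fano}

We work over $\mathbb C$. A \emph{Fano threefold} is a projective threefold $X$ with Gorenstein canonical singularities such that $-K_X$ is ample and $|-K_X|$ is base point free. Its \emph{genus} $p$ is defined by $(-K_X)^3=2p-2$. One has $\dim|-K_X|=p+1$, and $X$ is rationally connected \cite{Zh}.

There is a crepant projective birational morphism $\mu\colon Y\to X$ such that $Y$ has terminal, hence isolated, singularities \cite[Thm.~6.23]{KM}. We call $Y$ a \emph{terminal model} of $X$. By Bertini's theorem and Kawamata--Viehweg vanishing, $H^1(\O_Y)=0$ and a general member of $|-K_Y|$ is a smooth K3 surface lying in the smooth locus of $Y$.

Conversely, let $Y$ be a projective threefold with Gorenstein canonical singularities, with $|-K_Y|$ base point free and $(-K_Y)^3>0$. The Stein factorization of its anticanonical map gives a crepant birational morphism onto a Fano threefold of the same anticanonical degree, the \emph{anticanonical model} of $Y$.

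\subsection{The anticanonical map}

Given $d_1\geq\dots\geq d_k\geq 0$ with sum $d$, let $\mathbb F(d_1,\dots,d_k)=\p(\bigoplus\O_{\p^1}(d_i))$, with tautological class $\xi$ and fibre class $\Pi$. Let $t$ be an affine coordinate on $\p^1$. A section of $a\xi-b\Pi$ is a form of degree $a$ in fibre coordinates $x_1,\dots,x_k$, in which the coefficient of $x_1^{a_1}\cdots x_k^{a_k}$ is a polynomial in $t$ of degree at most
$$a_1d_1+\dots+a_kd_k-b.$$
We call this number the \emph{weight} of the monomial. Monomials of negative weight do not occur.

The Enriques--Petri theorem and the description of varieties of minimal degree give the following standard trichotomy (see \cite[Thms.~2.11--2.14]{PCS} and \cite[\S4]{P0}).

\begin{proposition}\label{prop:EP}
A Fano threefold $X$ of genus $p\geq 7$ is of one of the following types.
\begin{enumerate}
\item[(i)] \emph{Hyperelliptic:} $-K_X$ is not very ample. Then $X$ is birational to the double cover of some $\mathbb F(d_1,d_2,d_3)$, with $d=p-1$, branched along a reduced divisor in $|4\xi-(2d-4)\Pi|$.
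\item[(ii)] \emph{Trigonal:} $-K_X$ is very ample and $X\subset\p^{p+1}$ is not an intersection of quadrics. Then $X$ is the birational image, under $|\xi|$, of a prime divisor in $|3\xi-(d-2)\Pi|$ on some $\mathbb F(d_1,d_2,d_3,d_4)$, with $d=p-2$.
\item[(iii)] $-K_X$ is very ample and $X\subset\p^{p+1}$ is an intersection of quadrics.
\end{enumerate}
\end{proposition}

\subsection{Lines and conics}

\begin{lemma}\label{lem:lines}
Through a very general point $P$ of an anticanonically embedded Fano threefold $X$ there pass no lines and only finitely many irreducible conics.
\end{lemma}

\begin{proof}
Let $f\colon W\to X$ be a resolution that is an isomorphism over the smooth locus. Let $C\subset W$ be the strict transform of a line or an irreducible conic through $P$. Rational curves through a very general point are free \cite[Thm.~II.3.11]{Ko}, so $N_{C,W}$ is nef. Since $X$ has canonical singularities,
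$$0\leq\deg N_{C,W}=-K_W\cdot C-2\leq\deg f(C)-2.$$
Thus $f(C)$ is a conic and $N_{C,W}$ is trivial, so $C$ has no deformations fixing $P$.
\end{proof}

\subsection{A rationality criterion}

We use the following facts.

\begin{enumerate}
\item[(A)] A rationally connected threefold birational to $T\times\p^1$ is rational, because the surface $T$ is rational. Hence a rationally connected hypersurface in $\mathbb A^4$ whose equation has degree at most $1$ in some variable is rational: either one can solve for that variable, or the hypersurface is a cylinder.
\item[(B)] A smooth Del Pezzo surface of degree at least $5$ over $\mathbb C(t)$ is rational over $\mathbb C(t)$ (see \cite[\S IV.6]{Ko} and \cite[Ch.~IV]{Ma}).
\item[(C)] Let $\mathcal L$ be a base point free linear system on a smooth projective threefold $W$, with $K_W+\mathcal L$ not pseudoeffective. The minimal model programme for the terminal pair $(W,\mathcal L)$ ends with a terminal $\mathbb Q$--factorial threefold $V$ and a contraction $\pi\colon V\to T$, with $\dim T\leq 2$ and $\rho(V/T)=1$. A general member $S$ of the transform of $\mathcal L$ is smooth and lies in the smooth locus of $V$, and $-K_V-S$ is $\pi$--ample (see \cite[\S1, in particular Lemma 1.22]{Al}).
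\end{enumerate}

The next proposition follows from \cite{CaF}. We include a proof, whose first part is the argument of \cite[\S3]{P0}.

\begin{proposition}\label{prop:crit}
Let $X$ be a Fano threefold and $B\subset X$ a surface. If $|-K_X-B|$ has dimension at least $5$ and defines a generically finite map, then $X$ is rational.
\end{proposition}

\begin{proof}
Take a resolution $W\to X$ on which the movable part of $|-K_X-B|$ becomes a base point free system $\mathcal L$. The push--forward of $-(K_W+\mathcal L)$ to $X$ is the class of a nonzero effective divisor, so (C) applies. Set $D=-K_V-S$. Since $S$ is big and $\rho(V/T)=1$, both $S$ and $D$ are $\pi$--ample.

If $\dim T=2$, then $S$ and $D$ have degree $1$ on a general fibre. So $V$ is birational to $T\times\p^1$ and (A) applies. If $\dim T=1$, then $T\cong\p^1$. The anticanonical class of a general fibre is a sum of two ample Cartier divisors, so this fibre is a Del Pezzo surface without $(-1)$--curves, and (B) applies.

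Let $T$ be a point. Then $S$ is a Del Pezzo surface, of degree $k$ say, with $-K_S=D|_S$. If $k\geq 5$, apply (B) to the generic member of a general pencil containing $S$. If $k\leq 4$, then $S$ contains a curve on which $D$ has degree $1$, so $S\equiv mD$ for an integer $m\geq 1$.

For every Weil divisor $G$ on $V$, one of $G-K_V$ and $-G$ is ample. Hence $H^1(\O_V(G))=0$, by Kawamata--Viehweg vanishing or its dual form \cite[Thm.~2.70]{KM}. So all the maps $H^0(\O_V(G))\to H^0(\O_S(G))$ are surjective. Taking $G=S-mD$ gives $S\sim mD$. Taking $G=S$ gives
\begin{equation}\label{eq:km}
5\leq\dim|S|=h^0(-mK_S)=1+\tfrac12km(m+1).
\end{equation}
Moreover, let $R=\bigoplus_{j\geq0}H^0(\O_V(jD))$ and let $s\in R_m$ be the equation of $S$. Then $R/sR$ is the anticanonical ring of $S$, whose generators and relations are well known \cite[\S III.3]{Ko}. They lift to $R$, because $s$ is not a zero divisor. So for $k=1,2,3,4$ the threefold $V={\rm Proj}\,R$ is respectively
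\begin{gather*}
V_6\subset\p(1,1,2,3,m),\qquad V_4\subset\p(1,1,1,2,m),\\
V_3\subset\p(1,1,1,1,m),\qquad V_{2,2}\subset\p(1,1,1,1,1,m),
\end{gather*}
with $s$ as last coordinate.

Let $k\leq 3$. By \eqref{eq:km}, the equation of $V$ has degree less than $2m$, hence degree at most $1$ in $s$, unless $(k,m)$ is $(1,3)$ or $(2,2)$. In these two cases it has degree $2m$ and there is a second coordinate $w$ of degree $m$, so a linear change of $s,w$ removes the term $s^2$. Thus (A) applies. Let $k=4$. If $m\geq 2$, then $V$ is a cone over $S$ or a quadric in $\p^4$. If $m=1$, it is an intersection of two quadrics in $\p^5$, and the projection from a line of $S$ maps it birationally to $\p^3$.
\end{proof}

\section{Rationality of hyperelliptic and trigonal Fano threefolds}\label{sec:trig}

The two theorems of this section were obtained in \cite{PCS} from a complete classification. We use the same equations, but need only one inequality in each case. The projection from a space of the ruling in the second proof is taken from \cite[\S3]{Ci}.

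\begin{theorem}\label{thm:hyp}
A hyperelliptic Fano threefold of genus $p\geq 10$ is rational.
\end{theorem}

\begin{proof}
Let $f$ be the equation of the branch divisor in Proposition \ref{prop:EP}(i), where now $d\geq 9$. Since $x_1^2$ does not divide $f$, the monomial $x_1x_2^3$ has nonnegative weight. Thus
$$2d-4\leq d_1+3d_2\leq d+2d_2,$$
and $d_2\geq 3$. A monomial divisible by $x_3^2$ has weight at most $2d_1+2d_3-(2d-4)=4-2d_2<0$. So the equation $y^2=f(t;1,x_2,x_3)$ has degree at most $1$ in $x_3$, and (A) applies.
\end{proof}

\begin{theorem}\label{thm:trig}
A trigonal Fano threefold $X$ of genus $p\geq 8$ is rational.
\end{theorem}

\begin{proof}
Let $f$ be the equation of the divisor in Proposition \ref{prop:EP}(ii), where now $d\geq 6$. By (A) we may assume that $f$ involves $x_4$. Since $x_1$ does not divide $f$, we have $3d_2\geq d-2$, so $d_1\geq d_2\geq 2$.

Suppose $d_3\geq 1$. The sections of $\xi-\Pi$ give a subsystem of $|-K_X-B|$ of dimension $d-1\geq 5$, where $B$ is the surface cut on $X$ by a general space of the ruling. They include $x_1,tx_1,x_2,x_3$, so they define a generically finite map on $X$. Proposition \ref{prop:crit} applies.

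Suppose $d_3=d_4=0$, so that $d_1\geq 3$. Among the monomials of degree at least $2$ in $x_3,x_4$, those divisible by $x_1$ have weight $2-d_2\leq 0$, and the others have weight at most $2-d_1<0$. So their total contribution to $f$ is $x_1q(x_3,x_4)$, where $q$ is a quadratic form with constant coefficients. A linear change of $x_3,x_4$ removes the term $x_4^2$ from $q$, and (A) applies.
\end{proof}

\section{Fano threefolds containing a surface with small span}\label{sec:span}

For an irreducible surface $B$ on a Fano threefold $X$, let $c(B)$ be the number of conditions that $B$ imposes on $|-K_X|$. Thus the anticanonical image of $B$ spans a linear space of dimension $c(B)-1$. The aim of this section is the following:

\begin{theorem}\label{thm:span}
Let $X$ be a Fano threefold of genus $p\geq 10$ containing an irreducible surface $B$ with $c(B)\leq\min\{6,p-5\}$. Then $X$ is rational.
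\end{theorem}

We first fix some notation. Let $X\subset\p^{p+1}$ be a Fano threefold of genus $p\geq 10$ that is an intersection of quadrics. Let $B\subset X$ be an irreducible surface of degree $\delta$ with $c:=c(B)\leq 6$. Let
$$\varphi\colon X\dashrightarrow Z\subset\p^n,\qquad n=p+1-c,$$
be the projection from the span of $B$, with image $Z$.

Take a terminal model $\mu\colon Y\to X$, and write $B$ also for the strict transform on $Y$. Let $S\in|-K_Y|$ be general and set $A=-K_Y|_S$. Let $|M|$ be the movable part of the complete linear system $\bigl|A-B|_S\bigr|$ on the K3 surface $S$. Since $A$ is nef,
\begin{equation}\label{eq:AM}
A^2=2p-2,\qquad A\cdot M\leq 2p-2-\delta.
\end{equation}

\begin{lemma}\label{lem:key}
Assume that $\varphi$ is not generically finite.
\begin{enumerate}
\item[(i)] One has $M^2=2n-2$, and $|M|$ defines a morphism of degree $2$ from $S$ onto $Z$. The surface $Z$ is a rational normal scroll, possibly a cone, or else $n=5$ and $Z$ is the Veronese surface.
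\item[(ii)] Suppose $Z$ is a scroll. Let $F$ be a general member of the pencil without fixed components induced on $Y$ by its ruling. Set $C=F|_S$ and $e=A\cdot C$. Then $M\cdot C=2$, $e\geq 4$, and
\begin{gather}
e^2M^2-4e\,A\cdot M+4A^2\leq 0,\label{eq:hodge}\\
p(e-2)^2\leq ce^2-2e(\delta+2)+4.\label{eq:key}
\end{gather}
\item[(iii)] If moreover $e=4$, then $\mu(F)$ is an irreducible quartic surface with $c(\mu(F))\leq 5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation:
\begin{enumerate}
\item[$(*)$] every component of a general member of a pencil without fixed components on $S$ is non--rational and has $A$--degree at least $4$.
\end{enumerate}
Such a component is non--rational because $S$ is not uniruled, and it maps birationally to its image in $X$. If its degree were at most $3$, this image would be a plane cubic. Its plane would lie on every quadric containing $X$, hence on the irreducible hyperplane section $\mu(S)$, which is absurd.

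(i) Since $B$ is integral and $H^1(\O_Y)=0$, we have $H^0(\O_Y(-B))=H^1(\O_Y(-B))=0$. The sequence
$$0\to\O_Y(-B)\to\O_Y(-K_Y-B)\to\O_S(A-B|_S)\to 0$$
then shows that the restriction of $\varphi\circ\mu$ to $S$ is given by the complete system $|M|$, and that $h^0(M)=n+1$. The fibres of $\varphi$ have positive dimension, so a general hyperplane through a general point of $X$ is transverse there to the fibre. Hence $S$ dominates $Z$.

If $Z$ were a curve, it would have degree at least $n$. Then $(*)$ would give $A\cdot M\geq 4n\geq 4p-20$, contradicting \eqref{eq:AM}. So $Z$ is a surface and $M$ is nef and big. By Riemann--Roch and vanishing, $M^2=2n-2$. The surface $Z$ is rationally connected, so the map $S\dashrightarrow Z$ has degree $\nu\geq 2$. Therefore
$$2n-2=M^2\geq\nu\deg Z\geq 2(n-1).$$
It follows that $|M|$ has no base points, $\nu=2$ and $\deg Z=n-1$. The surfaces of degree $n-1$ spanning $\p^n$ are those listed in (i).

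(ii) The general surface $S$ contains no base curve of the pencil. So $C$ moves in a pencil without fixed components, and it maps with degree $2$ onto a general line of the ruling. Thus $C$ is nef, $M\cdot C=2$, and $e\geq 4$ by $(*)$. Now $(eM-2A)\cdot C=0$, so the Hodge index theorem gives $(eM-2A)^2\leq 0$. This is \eqref{eq:hodge}. Substituting \eqref{eq:AM} and $M^2=2p-2c$ gives \eqref{eq:key}.

(iii) By $(*)$, the curve $C$ is reduced, irreducible and non--rational. No component of $F$ is contracted by $\mu$, so $\mu(F)$ is an irreducible quartic surface with non--rational general hyperplane section. A quartic surface spans at most a $\p^5$, and if it spans a $\p^5$ its general hyperplane section is a rational normal curve. So $\mu(F)$ spans at most a $\p^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Suppose $X$ is not rational. By \S\ref{sec:trig} it is an intersection of quadrics. Since $n\geq 6$, Proposition \ref{prop:crit} shows that $\varphi$ is not generically finite, and $Z$ is a scroll by Lemma \ref{lem:key}(i). An irreducible surface spanning $\p^{c-1}$ has degree $\delta\geq c-2$. So \eqref{eq:key} yields
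$$c+5\leq p\leq c+\frac{2c}{e-2}+\frac{4}{(e-2)^2}.$$
For $e\geq 5$ the right hand side is at most $c+4+\frac49$. Hence $e=4$, and $X$ contains an irreducible quartic surface $B'$ with $c(B')\leq 5$.

Now project from $B'$ instead of $B$. As before, the projection is not generically finite and its image is a scroll. For the corresponding integer $e'\geq 4$, inequality \eqref{eq:key} with $\delta=4$ and $c\leq 5$ gives
$$p(e'-2)^2\leq 5e'^2-12e'+4=(5e'-2)(e'-2).$$
Thus $p\leq 5+\frac{8}{e'-2}\leq 9$, a contradiction.
\end{proof}

\begin{remark}\label{rem:plane}
If $B$ is a plane and $X$ is an intersection of quadrics, then $p\geq 7$ suffices, as in \cite[\S4]{Ci}. Indeed, the fibres of the projection from $B$ are open subsets of linear spaces. By Lemma \ref{lem:lines} the general one is a point, and Proposition \ref{prop:crit} applies.
\end{remark}

\section{Applications}\label{sec:appl}

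We can now prove the main result.

\begin{theorem}\label{thm:main}
Every Fano threefold $X$ of genus $p\geq 15$ is rational.
\end{theorem}

\begin{proof}
By \S\ref{sec:trig} we may assume that $X\subset\p^{p+1}$ is an intersection of quadrics. Let $\widetilde X$ be the blow--up of a very general point $P\in X$, with exceptional divisor $E\cong\p^2$. Then $-K_{\widetilde X}=H-2E$, where $H$ is the pull--back of the hyperplane class.

\begin{claim}\label{cl:free}
The system $|H-2E|$ is base point free.
\end{claim}

\begin{proof}[Proof of the Claim]
Choose affine coordinates $(x,y)$ centred at $P$, with $x=(x_1,x_2,x_3)$, such that the tangent space $T_{X,P}$ is $\{y=0\}$. Modulo the ideal $(y)$, the equation of any quadric containing $X$ is a quadratic form $q(x)$. These forms have no common zero in $\p^2$, since such a zero would give a line of $X$ through $P$, contrary to Lemma \ref{lem:lines}. So the projective tangent space meets $X$ only at $P$. Moreover the ideal $(y)\O_{X,P}$ lies in $\mathfrak m_P^2$ and contains all the forms $q(x)$. Hence it generates $\O_{\widetilde X}(-2E)$ along $E$.
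\end{proof}

Since $(H-2E)^3=2p-10$, the anticanonical model $X'$ of $\widetilde X$ is a Fano threefold of genus $p-4\geq 11$. The restriction of $-K_{\widetilde X}$ to $E$ is $\O_{\p^2}(2)$, so the image of $E$ in $X'$ is a surface $B$ with $c(B)\leq 6$. By Theorem \ref{thm:span}, $X'$ is rational, and so is $X$.
\end{proof}

The remaining two theorems are complements. The first is proved in \cite[\S5]{Ci} for lines with normal bundle $\O\oplus\O(-1)$.

\begin{theorem}\label{thm:line}
An anticanonically embedded Fano threefold of genus $p\geq 12$ with a line in its smooth locus is rational.
\end{theorem}

\begin{proof}
Blow up the line, with exceptional divisor $E$. The anticanonical system $|H-E|$ is base point free, with $(H-E)^3=2p-6$ and $(H-E)^2\cdot E=3$. So the anticanonical model has genus $p-2\geq 10$. The anticanonical image of $E$ is a surface of degree at most $3$, which spans at most a $\p^4$. Theorem \ref{thm:span} applies.
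\end{proof}

\begin{theorem}\label{thm:14}
Every Fano threefold $X$ of genus $14$ is rational.
\end{theorem}

\begin{proof}
Suppose not, and construct $\widetilde X$, $X'$ and $B$ as in the proof of Theorem \ref{thm:main}. Then $X'$ has genus $10$. It is an intersection of quadrics by \S\ref{sec:trig}, and $c(B)=6$ by Theorem \ref{thm:span}. In particular the anticanonical system embeds $E$. The projection $X'\dashrightarrow Z\subset\p^5$ from $B$ is not generically finite, by Proposition \ref{prop:crit}.

We apply Lemma \ref{lem:key} to $X'$, taking as $Y$ the blow--up at $P$ of a terminal model of $X$. The curve $\Gamma=E\cap S$ is a smooth conic in the plane $E$. Write $A-\Gamma\sim M+\Phi$, where $\Phi$ is the fixed part. We have
$$A^2=18,\quad A\cdot\Gamma=4,\quad\Gamma^2=-2,\quad(A-\Gamma)^2=M^2=8,\quad A\cdot M=14-A\cdot\Phi\leq 14.$$

We first show that $A\cdot M=14$. If $Z$ is a scroll, then $e\neq 4$ by Lemma \ref{lem:key}(iii) and Theorem \ref{thm:span}. Inequality \eqref{eq:hodge} reads $A\cdot M\geq 2e+18/e$, which forces $e=5$ and $A\cdot M=14$. If $Z$ is the Veronese surface, then $M\sim 2G|_S$, where $G$ is the divisor on $Y$ corresponding to a general conic of $Z$. So $A\cdot M$ is even. By the Hodge index theorem $A\cdot M\geq 12$, with equality only if $2A\equiv 3M$. This would give $8=3M\cdot\Gamma$, so again $A\cdot M=14$.

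Next we show that $\Phi=0$. Any component $R$ of $\Phi$ has $A\cdot R=0$. Since $|A|$ contracts $R$ and embeds $\Gamma$, we have $R\cdot\Gamma\leq 1$. If $R\cdot\Gamma=1$, then $H\cdot R=2$, so $R$ is the strict transform of a conic of $X$ through $P$. By Lemma \ref{lem:lines} there are finitely many such curves on $Y$, and the general surface $S$ contains none of them. Thus $(A-\Gamma)\cdot\Phi=0$, and so $\Phi^2=M^2-(A-\Gamma)^2=0$. As $A\cdot\Phi=0$, the Hodge index theorem gives $\Phi=0$.

Hence $\Gamma\sim A-M$. In the scroll case $F\cdot\Gamma=C\cdot(A-M)=5-2=3$. In the Veronese case $G\cdot\Gamma=\frac12(A-\Gamma)\cdot\Gamma=3$. Both are impossible: $Y$ is smooth along $E\cong\p^2$, so every divisor on $Y$ has even degree on the conic $\Gamma$.
\end{proof}

\begin{remark}
The bound $p\geq 14$ cannot be lowered. A smooth cubic hypersurface in $\p^4$ is a Fano threefold of genus $13$, and it is not rational \cite{CG}.
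\end{remark}

\end{document}
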